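\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Set}{\mathbf{Set}}

\title{A monadic proof of the comprehensive factorization theorem
for $\T$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tholen and Yeganeh showed that the functors of Burroni's $\T$-categories admit
orthogonal (initial, perfect)-factorizations whenever the base category has
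pullbacks and pullback-stable reflexive coequalizers that the monad $\T$
preserves. We give a short, self-contained proof under the same hypotheses.
The perfect $\T$-functors, with all codomains taken together, are the algebras
of a single monad, and the factorization is given by one coequalizer of free
algebras. No pullback of $\T$-categories has to be formed. A small change in
the argument yields the factorization for every monad on $\Set$, including the
ultrafilter monad.
\end{abstract}

\section{Introduction}

By a theorem of Street and Walters \cite{SW}, every functor $f:A\to B$ of small
categories is, in essentially one way, an initial functor followed by a
discrete opfibration. The opfibration corresponds to the functor $B\to\Set$
that has a generator for each object of $A$ and a relation for each morphism of
$A$, that is, to the coequalizer of
\[
\xymatrix{\coprod_{\alpha:x\to x'}B(fx',-)\ar@<.5ex>[r]\ar@<-.5ex>[r]&
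\coprod_{x}B(fx,-).}
\]
This \emph{comprehensive factorization} is also available for internal
categories \cite{Johnstone} and for multicategories \cite{BK}.

Internal categories and non-symmetric multicategories are instances of the
$\T$-categories of Burroni \cite{Burroni}, where $\T=(T,\eta,\mu)$ is a monad on
a category $\C$ with pullbacks. So are topological spaces, by \cite{Barr}, and
for them the discrete opfibrations turn out to be the perfect maps. Tholen and
Yeganeh \cite{TY} therefore call discrete opfibrations of $\T$-categories
\emph{perfect}. Their Comprehensive Factorization Theorem
\cite[Theorem 6.3]{TY} says that every $\T$-functor factors into an initial and
a perfect one, provided that $\C$ has pullback-stable reflexive coequalizers and
$T$ preserves them. The monad need not be cartesian.

The original proof, the only one in this generality that we know of, has two
long parts. The first, in nine steps, reflects a $\T$-functor into the perfect
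$\T$-functors with the same codomain \cite[Theorem 5.3]{TY}. The second, in
eight steps, constructs pullbacks of $\T$-categories and shows that perfect
$\T$-functors are stable under them \cite[Proposition 6.2]{TY}.

We shorten the first part and dispense with the second. A $\T$-category $B$ acts
on objects $X\to B_0$ by
\[
SX=TX\times_{TB_0}B_1,
\]
and we regard $S$ as one endofunctor of the category of all pairs $(X,B)$. A
single comparison of axioms (Lemma \ref{dictionary}), used twice, shows that $S$
is a monad and that its algebras are the perfect $\T$-functors. The reflection
of $f:A\to B$ is then the coequalizer of a pair $SA_1\rightrightarrows SA_0$ of
homomorphisms of free algebras, as in the classical case (Theorem
\ref{reflection}). Since $B$ is allowed to vary, this is a reflection in the
whole arrow category of $\Cat(\T)$, and orthogonality follows without pullbacks.
The result is Theorem \ref{cft}. Proposition \ref{set} adds that for $\C=\Set$
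no hypothesis on the monad is needed.

The ingredients have precedents. For cartesian $\T$ and fixed $B$, the monad $S$
and the description of its algebras as discrete opfibrations are in
\cite[Sections 4.3 and 6.3]{Leinster}; see also \cite[Section 10]{Bourn}. For
general $\T$, the action of $\T$-graphs on objects over a varying base appears
in \cite{Zawadowski}. Lemma \ref{dictionary} is a relative form of Burroni's
embedding of $\T$-algebras into $\T$-categories. The pair that we coequalize is
the one used in \cite{TY}, our treatment of coequalizers of algebras is the
standard one (see \cite{Linton}), and the passage from reflections of arrows to
orthogonality is known from \cite{EW,MT,IK}. What we contribute is the way these
are combined. All that is needed is proved below, apart from elementary facts on
pullbacks and free algebras.

\section{Preliminaries}

\emph{Our standing data are a category $\C$ with pullbacks and a monad
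$\T=(T,\eta,\mu)$ on it. Further hypotheses enter only in Section
\ref{sec:reflection}.}

\medskip
We use Burroni's definitions in the notation of \cite{TY}; see also
\cite[Section 2]{FL}. The morphism into a pullback with components $s$ and $t$
is written $\langle s,t\rangle$.

\begin{itemize}
\item[1.] A \emph{$\T$-graph} $A$ consists of morphisms $d_0:A_1\to TA_0$ and
$c_0:A_1\to A_0$. It determines objects $A_2$ and $A_3$ through the pullbacks
\[
\xymatrix{A_2\ar[r]^{c_1}\ar[d]_{d_1}&A_1\ar[d]^{d_0}\\
TA_1\ar[r]_{Tc_0}&TA_0}
\qquad\qquad
\xymatrix{A_3\ar[r]^{c_2}\ar[d]_{d_2}&A_2\ar[d]^{d_1}\\
TA_2\ar[r]_{Tc_1}&TA_1.}
\]
A morphism $f:A\to B$ of $\T$-graphs is a pair $f_0:A_0\to B_0$,
$f_1:A_1\to B_1$ with $d_0\cdot f_1=Tf_0\cdot d_0$ and
$c_0\cdot f_1=f_0\cdot c_0$. It induces
$f_2=\langle Tf_1\cdot d_1,\,f_1\cdot c_1\rangle:A_2\to B_2$.

\item[2.] A \emph{$\T$-category} is a $\T$-graph $A$ with morphisms
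$i:A_0\to A_1$ and $m:A_2\to A_1$ that obey the domain laws, the codomain laws,
and the laws of neutrality and associativity:
\begin{align}
d_0\cdot i&=\eta, & d_0\cdot m&=\mu\cdot Td_0\cdot d_1,\tag{D}\\
c_0\cdot i&=1, & c_0\cdot m&=c_0\cdot c_1,\tag{C}\\
m\cdot i_1&=1=m\cdot i_2, & m\cdot m_1&=m\cdot m_2.\tag{L}
\end{align}
Here $i_1,i_2:A_1\to A_2$ and $m_1,m_2:A_3\to A_2$ are defined, once (D) and (C)
hold, by
\begin{align*}
i_1&=\langle Ti\cdot d_0,\,1\rangle,&
m_1&=\langle Tm\cdot d_2,\,c_1\cdot c_2\rangle,\\
i_2&=\langle \eta,\,i\cdot c_0\rangle,&
m_2&=\langle \mu\cdot Td_1\cdot d_2,\,m\cdot c_2\rangle.
\end{align*}

\item[3.] A \emph{$\T$-functor} is a morphism $f$ of $\T$-graphs between
$\T$-categories that \emph{preserves} $i$ and $m$, meaning that
$f_1\cdot i=i\cdot f_0$ and $f_1\cdot m=m\cdot f_2$. This gives the category
$\Cat(\T)$. A $\T$-functor $f:A\to B$ is \emph{perfect} if the comparison
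morphism
\[
\delta=\langle d_0,f_1\rangle:A_1\longrightarrow TA_0\times_{TB_0}B_1
\]
is invertible. Isomorphisms are perfect, and so are composites of perfect
$\T$-functors, by the pasting of pullbacks.

\item[4.] For morphisms $f$ and $q$ of any category, a \emph{square}
$(u,v):f\to q$ is a pair with $q\cdot u=v\cdot f$. One calls $f$ \emph{left
orthogonal} to $q$ if every such square has exactly one diagonal $w$, with
$w\cdot f=u$ and $q\cdot w=v$. A $\T$-functor is \emph{initial} if it is left
orthogonal to all perfect $\T$-functors.
\end{itemize}

\section{Perfect $\T$-functors as the algebras of one monad}

An \emph{object $X$ over} a $\T$-category $B$ is a morphism $x:X\to B_0$ in
$\C$. These are the objects of a comma category $\K$, in which a morphism from
$x:X\to B_0$ to $y:Y\to E_0$ consists of a $\T$-functor $v:B\to E$ and a
morphism $g:X\to Y$ with $y\cdot g=v_0\cdot x$. We denote it just by $g$ and say
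that it \emph{lies over} $v$. It is \emph{vertical} if $v$ is an identity.

Define $S:\K\to\K$ as follows. For $X$ over $B$, form the pullback
\[
\xymatrix{SX\ar[r]^{\lambda_X}\ar[d]_{\pi_X}&B_1\ar[d]^{d_0}\\
TX\ar[r]_{Tx}&TB_0}
\]
and put $SX$ over $B$ by means of $c_0\cdot\lambda_X$. For $g$ over $v$, let
$Sg=\langle Tg\cdot\pi_X,\,v_1\cdot\lambda_X\rangle$, again over $v$. We note
two immediate facts.

\begin{itemize}
\item[(S1)] For vertical $g$, the square $\pi_Y\cdot Sg=Tg\cdot\pi_X$ is a
pullback in $\C$, by cancellation of pullbacks.
\item[(S2)] With $B_0$ placed over $B$ by its identity, we may take $SB_0=B_1$,
with $(\pi,\lambda)=(d_0,1)$, and $SB_1=B_2$, with $(\pi,\lambda)=(d_1,c_1)$.
Then $\lambda_X=Sx$, and $v_2=Sv_1$ for every $\T$-functor $v$.
\end{itemize}

Next we define $e_X:X\to SX$ and $n_X:SSX\to SX$ by
\begin{equation}\label{en}
e_X=\langle\eta_X,\ i\cdot x\rangle,\qquad
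n_X=\langle\mu_X\cdot T\pi_X\cdot\pi_{SX},\ m\cdot S\lambda_X\rangle.
\end{equation}
They exist by (D) for $B$, since $d_0\cdot i\cdot x=Tx\cdot\eta$ and
\[
d_0\cdot m\cdot S\lambda=\mu\cdot T(d_0\cdot\lambda)\cdot\pi
=Tx\cdot\mu\cdot T\pi\cdot\pi .
\]
They are vertical by (C) for $B$, since $c_1\cdot S\lambda_X=\lambda_{SX}$.
They are also natural in $X\in\K$. Indeed, after composition with $\pi$ this
follows from the naturality of $\eta$, $\mu$ and $\pi$. After composition with
$\lambda$ it follows, for $g$ over $v$, from
$v_1\cdot i\cdot x=i\cdot y\cdot g$ and
\[
v_1\cdot m\cdot S\lambda_X=m\cdot S(v_1\cdot\lambda_X)
=m\cdot S\lambda_Y\cdot SSg .
\]

\begin{lemma}\label{dictionary}
Let $X$ be an object over $B$, and let $a:SX\to X$ be vertical. Let $P$ be the
$\T$-graph with $P_0=X$, $P_1=SX$, $d_0=\pi_X$ and $c_0=a$, and consider the
morphism $p=(x,\lambda_X):P\to B$ of $\T$-graphs.
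\begin{itemize}
\item[\rm(1)] There is exactly one pair $(i,m)$ on $P$ that satisfies {\rm(D)}
and is preserved by $p$, namely $(e_X,n_X)$.
\item[\rm(2)] For this pair, {\rm(C)} says that $a\cdot e_X=1$ and
$a\cdot n_X=a\cdot Sa$.
\item[\rm(3)] If {\rm(C)} holds, then {\rm(L)} says that
$n_X\cdot Se_X=1=n_X\cdot e_{SX}$ and $n_X\cdot Sn_X=n_X\cdot n_{SX}$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying (S1) to $a$ and to $Sa$, we may take
\[
P_2=SSX,\quad (d_1,c_1)=(\pi_{SX},Sa),\qquad
P_3=SSSX,\quad (d_2,c_2)=(\pi_{SSX},SSa).
\]
Then
$p_2=\langle T\lambda_X\cdot\pi_{SX},\,\lambda_X\cdot Sa\rangle=S\lambda_X$.
So (D) prescribes the $\pi$-components of $i$ and $m$, preservation by $p$
prescribes their $\lambda$-components, and the prescriptions are those of
(\ref{en}). This proves (1), and (2) is immediate.

For (3), compose $Se_X$, $e_{SX}$, $Sn_X$ and $n_{SX}$ with the projections
$d_1$ and $c_1$ of $P_2$, using (\ref{en}), naturality and (C):
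\begin{align*}
\pi\cdot Se_X&=Te_X\cdot\pi, & Sa\cdot Se_X&=1,\\
\pi\cdot e_{SX}&=\eta, & Sa\cdot e_{SX}&=e_X\cdot a,\\
\pi\cdot Sn_X&=Tn_X\cdot\pi, & Sa\cdot Sn_X&=Sa\cdot SSa,\\
\pi\cdot n_{SX}&=\mu\cdot T\pi\cdot\pi, & Sa\cdot n_{SX}&=n_X\cdot SSa.
\end{align*}
The four rows are the defining conditions of $i_1$, $i_2$, $m_1$ and $m_2$,
respectively.
\end{proof}

\begin{proposition}\label{monad}
$\bS=(S,e,n)$ is a monad on $\K$. Every $\bS$-algebra $(X,a)$ gives a perfect
$\T$-functor $p:P\to B$ as in Lemma {\rm\ref{dictionary}}, and up to isomorphism
every perfect $\T$-functor arises in this way.
\end{proposition}

\begin{proof}
For $X=B_0$ and $a=c_0$, the morphism $p$ of the lemma is $1_B$. As $B$ is a
$\T$-category, (1) and (3) show that the monad laws hold at $B_0$. By
naturality, they hold at any $X$ over $B$ after composition with
$Sx=\lambda_X$. After composition with $\pi_X$ they reduce to the monad laws of
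$\T$:
\begin{gather*}
\pi\cdot n\cdot Se=\mu\cdot T\eta\cdot\pi=\pi
=\mu\cdot\eta T\cdot\pi=\pi\cdot n\cdot eS,\\
\pi\cdot n\cdot Sn=\mu\cdot T\mu\cdot TT\pi\cdot T\pi\cdot\pi
=\mu\cdot\mu T\cdot TT\pi\cdot T\pi\cdot\pi=\pi\cdot n\cdot nS .
\end{gather*}
Hence $\bS$ is a monad.

The structure $a$ of an $\bS$-algebra is vertical, because $a\cdot e=1$. By the
lemma, $P$ is then a $\T$-category and $p$ a $\T$-functor, perfect by
construction. Conversely, for a perfect $\T$-functor $q:Q\to E$, put $Q_0$ over
$E$ by $q_0$ and identify $Q_1$ with $SQ_0$ along $\delta$. Then $q$ is the
morphism that the lemma associates with $c_0:SQ_0\to Q_0$. By (1), the
$\T$-category structure of $Q$ is $(e,n)$, and by (2), $(Q_0,c_0)$ is an
$\bS$-algebra.
\end{proof}

Given any $\T$-functor $f:A\to B$, we put $A_0$ and $A_1$ over $B$ by $f_0$ and
$f_0\cdot c_0$. The morphisms $c_0:A_1\to A_0$, $i:A_0\to A_1$ and
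$\delta:A_1\to SA_0$ are then vertical, and $\delta\cdot i=e$.

\begin{proposition}\label{squares}
Let $f:A\to B$ be a $\T$-functor, and let $q:Q\to E$ be the perfect $\T$-functor
of an $\bS$-algebra $(Y,b)$. Sending $(u,v)$ to the morphism $u_0$ over $v$ is a
bijection from the squares $f\to q$ in $\Cat(\T)$ to the morphisms $g:A_0\to Y$
in $\K$ with
\begin{equation}\label{rel}
b\cdot Sg\cdot\delta=g\cdot c_0 .
\end{equation}
In particular, the squares between perfect $\T$-functors correspond to the
homomorphisms between their algebras.
\end{proposition}

\begin{proof}
Fix $g$ over $v$, and look for $u$ with $u_0=g$ and $q\cdot u=v\cdot f$. The
conditions $d_0\cdot u_1=Tu_0\cdot d_0$ and $q_1\cdot u_1=v_1\cdot f_1$ say that
$u_1=Sg\cdot\delta$. The condition $c_0\cdot u_1=u_0\cdot c_0$ then becomes
(\ref{rel}).

It remains to see that such a morphism $u$ of $\T$-graphs preserves $i$ and $m$.
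The two equations hold after composition with $q_1$, because $q$ and
$q\cdot u=v\cdot f$ are $\T$-functors. They hold after composition with $d_0$
by (D):
\begin{gather*}
d_0\cdot u_1\cdot i=Tu_0\cdot\eta=d_0\cdot i\cdot u_0,\\
d_0\cdot u_1\cdot m=Tu_0\cdot\mu\cdot Td_0\cdot d_1
=\mu\cdot Td_0\cdot Tu_1\cdot d_1=d_0\cdot m\cdot u_2 .
\end{gather*}
As $q$ is perfect, this suffices. Finally, when $f$ comes from an algebra we
have $\delta=1$, and (\ref{rel}) says that $g$ is a homomorphism.
\end{proof}

\section{Reflecting an arbitrary $\T$-functor into the perfect ones}
\label{sec:reflection}

A parallel pair is \emph{reflexive} if its members have a common section. The
hypothesis of \cite{TY} is the following.
\begin{itemize}
\item[(H)] Reflexive pairs in $\C$ have coequalizers, and $T$ preserves them.
Pulling such a coequalizer diagram back along any morphism into the quotient
object gives a coequalizer diagram.
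\end{itemize}

\begin{theorem}\label{reflection}
Assume {\rm(H)}. Every $\T$-functor $f:A\to B$ has a factorization $f=p\cdot r$
with $p:P\to B$ perfect and with the following property: for each square
$(u,v):f\to q$ with $q:Q\to E$ perfect, there is exactly one $\T$-functor
$w:P\to Q$ with $w\cdot r=u$ and $q\cdot w=v\cdot p$.
\[
\xymatrix@C=3em{A\ar[r]_r\ar@/^14pt/[rr]^u\ar[dr]_f&
P\ar@{-->}[r]_w\ar[d]^p&Q\ar[d]^q\\
&B\ar[r]_v&E}
\]
\end{theorem}

\begin{proof}
\emph{STEP 1: Generators and relations.}\\
Consider the vertical homomorphisms of free $\bS$-algebras
\[
k=n\cdot S\delta,\quad \ell=Sc_0\ :\ SA_1\longrightarrow SA_0 .
\]
They have the common section $Si$, since $\delta\cdot i=e$ and $c_0\cdot i=1$.
A morphism $g:A_0\to Y$ of $\K$ into an algebra $(Y,b)$ extends uniquely along
$e$ to a homomorphism $\hat g=b\cdot Sg:SA_0\to Y$. The restrictions of the
homomorphisms $\hat g\cdot k$ and $\hat g\cdot\ell$ along $e_{A_1}$ are the two
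sides of (\ref{rel}). By Proposition \ref{squares}, therefore, squares from $f$
to the perfect $\T$-functor of $(Y,b)$ correspond bijectively to homomorphisms
$h:SA_0\to Y$ with $h\cdot k=h\cdot\ell$.

\medskip\noindent
\emph{STEP 2: The pair $k,\ell$ has a vertical coequalizer in the category
$\Alg(\bS)$ of $\bS$-algebras.}\\
Let $z:SA_0\to Z$ be the coequalizer of $k,\ell$ in $\C$. As the pair is
vertical, there is a unique way of putting $Z$ over $B$ that makes $z$ vertical.
Then $z$ is a coequalizer in $\K$ too: if a morphism over $v$ factors through
$z$ in $\C$, its factor lies over $v$, since $z$ is epic. By (S1), the upper row
of
\[
\xymatrix@C=4em{
SSA_1\ar@<.5ex>[r]^{Sk}\ar@<-.5ex>[r]_{S\ell}\ar[d]_\pi&
SSA_0\ar[r]^{Sz}\ar[d]^\pi&SZ\ar[d]^\pi\\
TSA_1\ar@<.5ex>[r]^{Tk}\ar@<-.5ex>[r]_{T\ell}&TSA_0\ar[r]_{Tz}&TZ}
\]
is the pullback of the lower row along $\pi_Z$. By (H), it is again the
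coequalizer of a vertical reflexive pair. Repeating the argument shows that
$SSz$ is a coequalizer as well.

Since $k$ and $\ell$ are homomorphisms, $z\cdot n$ coequalizes $Sk$ and $S\ell$.
So there is a vertical $a:SZ\to Z$ with $a\cdot Sz=z\cdot n$. Now use that $z$,
$Sz$ and $SSz$ are epic. The algebra laws for $a$ follow from
\[
a\cdot e\cdot z=z\cdot n\cdot e=z,\qquad
a\cdot Sa\cdot SSz=z\cdot n\cdot Sn=z\cdot n\cdot nS=a\cdot n\cdot SSz .
\]
If a homomorphism $h:SA_0\to(Y,b)$ factors in $\K$ as $h'\cdot z$, then $h'$ is
a homomorphism, because
$h'\cdot a\cdot Sz=h\cdot n=b\cdot Sh'\cdot Sz$. Thus $z$ is a coequalizer of
$k,\ell$ in $\Alg(\bS)$.

\medskip\noindent
\emph{STEP 3: The universal property.}\\
Let $p:P\to B$ be the perfect $\T$-functor of $(Z,a)$. By Step 1, the vertical
homomorphism $z$ corresponds to a square $(r,1_B):f\to p$, with
$r_0=z\cdot e$. Let $(u,v):f\to q$ be given, with $q$ perfect. By Steps 1 and 2,
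exactly one homomorphism $h':Z\to Q_0$ satisfies $h'\cdot z=\widehat{u_0}$, or
equivalently $h'\cdot r_0=u_0$ in $\K$. By Proposition \ref{squares}, this says
that there is exactly one square $(w,v):p\to q$ with $w\cdot r=u$.
\end{proof}

\begin{remark}
The case $v=1_B$ of Theorem \ref{reflection} is \cite[Theorem 5.3]{TY}. The
objects called $C,C',D,D'$ in the proof given there are
$SA_0,SA_1,SSA_0,SSA_1$, and the auxiliary morphisms $t,t'$ are components of
$n$. So the two proofs produce the same factorization.
\end{remark}

\section{The comprehensive factorization system}

Only a formal step remains. It is known (see \cite{EW,MT,IK}), and we include
its proof.

\begin{proposition}\label{orthogonal}
Let $\M$ be a class of morphisms of a category, closed under composition.
Suppose that every morphism $f$ factors as $f=p\cdot r$ with $p\in\M$, in such a
way that each square $(u,v):f\to q$ with $q\in\M$ admits exactly one $w$ with
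$w\cdot r=u$ and $q\cdot w=v\cdot p$. Then each such $r$ is left orthogonal to
all members of $\M$.
\end{proposition}

\begin{proof}
Factor $r$ in its turn as $r=p'\cdot r'$. Since $p\cdot p'\in\M$, the square
$(r',1):f\to p\cdot p'$ yields $t$ with $t\cdot r=r'$ and
$p\cdot p'\cdot t=p$. Uniqueness for the square $(r,1):f\to p$ gives
$p'\cdot t=1$.

Let $(u,v):r\to q$ be a square with $q\in\M$. There is exactly one $w'$ with
$w'\cdot r'=u$ and $q\cdot w'=v\cdot p'$, and $w'\cdot t$ is a diagonal of the
square. Any diagonal $w$ has $w\cdot p'=w'$, by the uniqueness of $w'$. Hence
$w=w\cdot p'\cdot t=w'\cdot t$.
\end{proof}

\begin{theorem}[Comprehensive Factorization Theorem; \cite{TY}]\label{cft}
Suppose that $\C$ has pullbacks and pullback-stable coequalizers of reflexive
pairs, and that the functor of the monad $\T$ preserves these coequalizers. Then
each $\T$-functor $f$ can be written as $f=p\cdot r$ with $r$ initial and $p$
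perfect. The initial and the perfect $\T$-functors form an orthogonal
factorization system on $\Cat(\T)$.
\end{theorem}

\begin{proof}
Perfect $\T$-functors are closed under composition, so Theorem \ref{reflection}
and Proposition \ref{orthogonal} give the factorization. The two classes are
orthogonal by definition. Both contain the isomorphisms and are closed under
composition, the initial $\T$-functors because they form a left orthogonal
class.
\end{proof}

A $\T$-category is \emph{ordered} if its morphisms $d_0,c_0$ are jointly monic.
We also recover \cite[Corollary 6.4]{TY}.

\begin{corollary}\label{ordered}
The factorization system restricts to the full subcategory of ordered
$\T$-categories.
\end{corollary}

\begin{proof}
Let $p:P\to B$ be perfect, with $B$ ordered. Two morphisms into $P_1$ that agree
after $d_0$ and $c_0$ agree after $p_1$, since $B$ is ordered. They are then
equal, since $p$ is perfect. So $P$ is ordered.
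\end{proof}

Hypothesis (H) was used only in Step 2 of the proof of Theorem \ref{reflection}.
Over $\Set$ that step can be replaced by the classical construction of quotient
algebras, which uses the axiom of choice.

\begin{proposition}\label{set}
The conclusions of Theorems {\rm\ref{reflection}} and {\rm\ref{cft}} and of
Corollary {\rm\ref{ordered}} hold for every monad $\T$ on $\Set$.
\end{proposition}

\begin{proof}
Call a homomorphism $h:SA_0\to(Y,b)$ of $\bS$-algebras \emph{admissible} if
$h\cdot k=h\cdot\ell$. Let $z:SA_0\to Z$ be the quotient map that identifies two
elements precisely when every admissible homomorphism does. Then
$z\cdot k=z\cdot\ell$. The structure map $c_0\cdot\lambda:SA_0\to B_0$ is
admissible, as it corresponds to the square $(f,1_B):f\to1_B$. So $Z$ lies over
$B$ with $z$ vertical, and every admissible $h$ factors uniquely through $z$ in
$\K$.

Choose a section $s$ of $z$, necessarily vertical, and put
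$a=z\cdot n\cdot Ss$. Each admissible $h$ satisfies $h\cdot s\cdot z=h$, and so
\[
h\cdot n\cdot S(s\cdot z)=b\cdot S(h\cdot s\cdot z)=b\cdot Sh=h\cdot n .
\]
By the definition of $z$, this gives $a\cdot Sz=z\cdot n$. Since $z$, $Sz$ and
$SSz$ are split epimorphisms, the last paragraph of Step 2 applies from here on
and shows that $z$ is a coequalizer of $k,\ell$ in $\Alg(\bS)$. The remaining
arguments are unchanged.
\end{proof}

\begin{example}
The ultrafilter monad $\mathbb U$ violates (H), by an example of Hofmann
\cite[Examples 6.6(3)]{TY}. Proposition \ref{set} nevertheless provides the
comprehensive factorization system on $\Cat(\mathbb U)$. The ordered
$\mathbb U$-categories are the topological spaces \cite{Barr}, and the perfect
$\mathbb U$-functors between them are the proper separated maps
\cite[Examples 5.2(2)]{TY}. Thus the factorization of a continuous map through a
perfect one comes from the same construction as that of Street and Walters,
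with no separation axiom on the spaces. For earlier, topological work on
factorizations through perfect maps, see \cite{Dyckhoff}.
\end{example}

\end{document}
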